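\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\rd}{\,\mathrm{d}}
\allowdisplaybreaks

\title{Every digital net in dimension at least three\\ has the optimal order of $L_p$ discrepancy}
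\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a digital net in the unit square has the optimal order of $L_2$ discrepancy depends delicately on its generating matrices and on its digital shift. We show that this dependence disappears in higher dimensions. For $d\ge3$ and all $p<\infty$, every digital $(t,n,d)$-net in base $b$ has $L_p$ discrepancy $O(b^tn^{(d-1)/2}b^{-n})$, which for bounded $t$ and $p>1$ matches the lower bound of Roth and Schmidt. No shift, symmetrization or interlacing is needed, and the bound holds for every single nested scrambling of the net. We prove corresponding results for all digital $(t,s)$-sequences and all scrambled Halton sequences with $s\ge2$. There is one exception: nested scrambling of a two-dimensional digital sequence can cost a factor $\sqrt{\log\log N}$, and never more.
\end{abstract}

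\section{Introduction and main results}

This paper deals with the question of which digital nets and sequences have the smallest possible order of $L_p$ discrepancy. We begin with the definitions. For a multiset $\cP=\{\bz_0,\dots,\bz_{N-1}\}$ in $[0,1]^d$ the discrepancy function and the $L_p$ discrepancy are
\[
\Delta(\bx,\cP)=\frac1N\sum_{i=0}^{N-1}\mathbf 1_{[\boldsymbol 0,\bx)}(\bz_i)-x_1\cdots x_d,
\qquad L_p(\cP)=\|\Delta(\cdot,\cP)\|_{L_p([0,1]^d)} .
\]
The first $N$ terms of a sequence $\cS$ are denoted by $\cS_N$. We write $f\lesssim g$ for $f\le Cg$ and list the parameters on which $C$ depends as subscripts where necessary.

By theorems of Roth \cite{Roth54} and Schmidt \cite{Schmidt}, for $p>1$ every $N$-element set in $[0,1]^d$ satisfies
\begin{equation}\label{roth}
L_p(\cP)\gtrsim_{d,p}\frac{(\log N)^{(d-1)/2}}{N}.
\end{equation}
As a consequence, every sequence in $[0,1]^s$ has $L_p(\cS_N)\gtrsim_{s,p}(\log N)^{s/2}/N$ for infinitely many $N$ (see \cite{Proinov,DHMP}). Both orders are best possible.

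The standard constructions of well distributed points first produce $d$-tuples $\by_i=(y_{i,1},\dots,y_{i,d})$ of infinite digit strings; see \cite{Nied,DP10}. Let $R$ be a commutative ring with identity and with $b\ge2$ elements. We identify it with $\{0,\dots,b-1\}$ in such a way that the zeros correspond, and write $\vec\imath$ for the vector of base $b$ digits of an integer $i\ge0$, starting with the least significant one.
\begin{itemize}
\item Let $C_1,\dots,C_d\in R^{\NN\times n}$ and $y_{i,l}=C_l\vec\imath$ for $0\le i<b^n$. We speak of a \emph{digital $(t,n,d)$-net}, where $0\le t\le n$, if for all $k_1,\dots,k_d\ge0$ with sum $n-t$ every choice of the first $k_l$ digits of $y_{i,l}$, $l=1,\dots,d$, occurs for exactly $b^t$ indices $i$.
\item Let $C_1,\dots,C_s\in R^{\NN\times\NN}$ and $y_{i,l}=C_l\vec\imath$ for $i\ge0$. This is a \emph{digital $(t,s)$-sequence} if for every $n\ge t$ the first $n$ columns of the matrices generate a digital $(t,n,s)$-net.
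\item For pairwise coprime bases $b_1,\dots,b_s\ge2$ let $y_{i,l}$ be the string of base $b_l$ digits of $i$. This is the \emph{Halton sequence}.
\end{itemize}
A string $y=(\eta_1,\eta_2,\dots)$ of base $b$ digits is then turned into a number by
\[
\pi(y)=\sum_{k\ge1}\pi_{\eta_1\dots\eta_{k-1}}(\eta_k)\,b^{-k}\in[0,1],
\]
where each $\pi_{\eta_1\dots\eta_{k-1}}$ is a permutation of $\{0,\dots,b-1\}$. We call any such map $\pi$ a \emph{scrambling}. These are the nested scramblings of Owen \cite{Owen}, but here nothing is random. A scrambling is \emph{simple} if $\pi_{\eta_1\dots\eta_{k-1}}$ depends only on $k$. Given one scrambling $\pi_l$ for each coordinate, the points $\bz_i=(\pi_l(y_{i,l}))_l$ form a \emph{scrambled} net or sequence. The classical unscrambled point sets and their digital shifts correspond to simple scramblings.

In the unit square the net property does not imply the order \eqref{roth}. The Hammersley set has $L_2$ discrepancy of order $(\log N)/N$ \cite{HZ}. Kritzinger \cite{Kr} found exact formulas for two families of shifted digital $(0,n,2)$-nets. They show that the unshifted members all fail and that a shift repairs them only if it is suitably balanced. He asked for conditions on the generating matrices which guarantee the optimal order; good matrices were later exhibited in \cite{KP}. Even symmetrization does not always help \cite{LP01}.

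In higher dimensions the order \eqref{roth} has accordingly been reached either by averaging or by additional structure. Averaging over shifts or scramblings was used by Roth \cite{Roth80}, Chen \cite{Chen} and Hickernell and Yue \cite{HY}, among others. The first explicit sets, due to Chen and Skriganov \cite{CS} for $p=2$ and to Skriganov \cite{Sk} for all finite $p$, are digital nets in a large base whose duals also have a large Hamming distance. Later constructions use nets and sequences of higher order \cite{DP14,Mar,DHMP}. Larcher and Pillichshammer \cite{LP02} obtained an almost optimal bound for one symmetrized net in dimension three.

Our main result says that for $d\ge3$ no condition on the matrices or on the shift is required.

\begin{theorem}\label{nets}
Let $d\ge3$, $n\ge1$ and $1\le p<\infty$. Every scrambled digital $(t,n,d)$-net $\cP$ in base $b$ satisfies
\[
L_p(\cP)\lesssim_{b,d,p} b^t\,\frac{n^{(d-1)/2}}{b^n}.
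\]
\end{theorem}

The constant depends neither on $t$, nor on the matrices, nor on the scramblings. For sequences we obtain bounds for every single $N$.

\begin{theorem}\label{seqs}
Let $s\ge2$ and $1\le p<\infty$, and let $\cS$ be a scrambled digital $(t,s)$-sequence in base $b$. If $s\ge3$, or if the scramblings are simple, then
\[
L_p(\cS_N)\lesssim_{b,s,p}b^t\,\frac{(\log N)^{s/2}}{N}\qquad\text{for all }N\ge3.
\]
For $s=2$ and arbitrary scramblings the same bound holds with an additional factor $\sqrt{\log\log N}$.
\end{theorem}

\begin{theorem}\label{halton}
Let $s\ge2$ and $1\le p<\infty$. Every scrambled Halton sequence $\cS$ in bases $b_1,\dots,b_s$ satisfies
\[
L_p(\cS_N)\lesssim_{b_1,\dots,b_s,p}\frac{(\log N)^{s/2}}{N}\qquad\text{for all }N\ge3.
\]
\end{theorem}

For the unscrambled Halton sequence this bound is due to Levin \cite{Levin}, who used linear forms in $p$-adic logarithms. Our proof needs only elementary number theory. The next theorem shows that the exception in Theorem~\ref{seqs} is real and that the factor given there is sharp.

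\begin{theorem}\label{sharp}
The two-dimensional Sobol' sequence, a digital $(0,2)$-sequence in base $2$, has a scrambled version $\cS$ with
\[
L_1(\cS_N)\gtrsim\frac{\log N\,\sqrt{\log\log N}}{N}\qquad\text{for infinitely many }N.
\]
\end{theorem}

\begin{example}
Theorem~\ref{seqs} covers the sequences of Sobol' (with any admissible direction numbers), Faure, Niederreiter and Niederreiter--Xing. Theorem~\ref{nets} covers all nets derived from them, as well as polynomial lattice point sets. In particular, for $d\ge3$ Owen's randomization of a digital net with bounded $t$ has the optimal order in every realization, and not only in the mean.
\end{example}

\begin{remark}
Append the coordinate $i/N$ to the points $\bz_0,\dots,\bz_{N-1}$ of a sequence. Then $N$ times the discrepancy function of the new set at $(\bx,x')$ differs by at most $1$ from $M\Delta(\bx,\cS_M)$ with $M=\lceil Nx'\rceil$. So each sequence of optimal order in Theorems~\ref{seqs} and~\ref{halton} yields, for all $N$, sets in dimension $s+1$ which attain \eqref{roth}.
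\end{remark}

Theorem~\ref{nets} has the following consequence for numerical integration.

\begin{corollary}
Let $1<q\le\infty$ and let $\cP$ be as in Theorem~\ref{nets}. If $f$ has continuous mixed derivatives $\partial_Uf=(\prod_{l\in U}\partial/\partial x_l)f$ on $[0,1]^d$, then
\[
\Big|\frac1{b^n}\sum_{\bz\in\cP}f(\bz)-\int_{[0,1]^d}f\Big|\lesssim_{b,d,q}b^t\,\frac{n^{(d-1)/2}}{b^n}\sum_{\emptyset\ne U\subseteq\{1,\dots,d\}}\|\partial_Uf(\cdot,\boldsymbol 1)\|_{L_q([0,1]^U)},
\]
where the variables outside $U$ are set equal to $1$.
\end{corollary}

\begin{proof}
Apply the Hlawka--Zaremba identity \cite[Chapter 2]{DP10} and H\"older's inequality. The projection of $\cP$ onto the coordinates in $U$ is a scrambled digital $(t,n,|U|)$-net. For $|U|\ge3$ we use Theorem~\ref{nets}, and for $|U|\le2$ the classical star discrepancy bound $O_b(b^tn/b^n)$ from \cite{Nied}.
\end{proof}

Two lines of earlier work have shaped the proofs. The expansion over the dual net and its combination with Littlewood--Paley theory come from Chen and Skriganov \cite{CS} and Skriganov \cite{Sk}. The approximation of an adapted sum by martingales goes back to Gordin \cite{Gordin}, and our dyadic version follows the pattern of Maxwell and Woodroofe \cite{MW} and of Peligrad, Utev and Wu \cite{PUW}. The new step is that we make no attempt to render the terms of the expansion orthogonal. Each term is a product over the coordinates, and one application of the Cauchy--Schwarz inequality bounds the $L_p$ norm by two kernels, each of which involves a single coordinate. The net property is strong enough to control such a kernel.

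The paper is organized as follows. Section~\ref{expansion} contains the expansion of the discrepancy function, in a form common to all three constructions. In Section~\ref{reduction} we pass to the kernels, and in Section~\ref{kernel}, the core of the paper, we estimate them. Section~\ref{proofs} completes the proofs of Theorems~\ref{nets}--\ref{halton}. In Section~\ref{why} we explain the special role of the plane and prove Theorem~\ref{sharp}. Section~\ref{outlook} lists open problems.

\section{The character expansion of the discrepancy function}\label{expansion}

From now on $s$ is the number of coordinates and $N$ the number of points. We put
\[
d=s\ \text{ for nets},\qquad d=s+1\ \text{ for sequences},
\]
so that $d\ge3$ in all our theorems. For the digital constructions let $b_1=\dots=b_s=b$ and $T=b^t$. For the Halton sequence let $T=1$. We abbreviate $b^{\bk}=b_1^{k_1}\cdots b_s^{k_s}$.

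The digit strings in coordinate $l$ form a compact abelian group $G_l$. It is $R^{\NN}$ in the digital case and the group of $b_l$-adic integers in the Halton case. In both cases the strings which begin with $k$ zeros form a subgroup, and a coset of it consists of all strings with given first $k$ digits. All integrals and norms $\|\cdot\|_q$ refer to normalized Haar measure. Every scrambling maps this measure to Lebesgue measure. Hence $NL_p(\cP)=\|D\|_p$, where
\[
D(\bx)=N\Delta\big((\pi_1(x_1),\dots,\pi_s(x_s)),\cP\big),\qquad \bx\in G=G_1\times\dots\times G_s .
\]

We write the dual group of $G_l$ additively and denote the character belonging to $h$ by $\chi_h$. In the digital case these are the Walsh functions. The \emph{degree} of $h$ is the least $k\ge0$ such that $\chi_h$ depends only on the first $k$ digits. The elements of degree at most $k$ form a subgroup of order $b_l^k$. For $\bh=(h_1,\dots,h_s)$ let $\chi_{\bh}(\bx)=\prod_l\chi_{h_l}(x_l)$, let $\nu_l(\bh)$ be the degree of $h_l$, and put $\nu(\bh)=(\nu_1(\bh),\dots,\nu_s(\bh))$. Inequalities between vectors are meant componentwise.

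The character sums $S(\bh)=\sum_{i<N}\chi_{\bh}(\by_i)$ are governed by the following quantity $\rho(\bh)$.
\begin{itemize}
\item For a net, $\rho(\bh)=1/N$ if $\bh$ lies in the dual net, that is, if $\chi_{\bh}(\by_i)=1$ for all $i<N$. Otherwise $\rho(\bh)=\infty$.
\item For a digital sequence, $\rho(\bh)=\max\{1/N,b^{-\mu-1}\}$, where $\mu=\mu(\bh)$ is the supremum of all $n\ge0$ with $\chi_{\bh}(\by_i)=1$ for all $i<b^n$.
\item For the Halton sequence, an element $h_l$ of degree at most $k$ is a fraction $c/b_l^k$ modulo $1$, and $\chi_{\bh}(\by_i)=\exp(2\pi\sqrt{-1}\,i\,\theta(\bh))$ with $\theta(\bh)=h_1+\dots+h_s$. Here $\rho(\bh)=\max\{1/N,\operatorname{dist}(\theta(\bh),\ZZ)\}$.
\end{itemize}

\begin{lemma}\label{rho}
In all three cases the following holds.
\begin{itemize}
\item[(i)] $|S(\bh)|\le1/\rho(\bh)$, $\rho(-\bh)=\rho(\bh)$ and $\rho(\bh+\bh')\le\rho(\bh)+\rho(\bh')$.
\item[(ii)] $\rho(\bh)\,b^{\nu(\bh)}\ge1/T$ for $\bh\ne\boldsymbol0$.
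\item[(iii)] For $0<r<\infty$ there are at most $1+b_1Trb^{\bk}$ elements $\bh$ with $\nu(\bh)\le\bk$ and $\rho(\bh)\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
In the digital case $\vec\imath\mapsto\chi_{\bh}(\by_i)$ is a character of the group of digit vectors. So for a net $S(\bh)$ vanishes outside the dual net, and for a sequence the sum over each block $jb^{\mu+1}\le i<(j+1)b^{\mu+1}$ vanishes. Since dual nets are groups, (i) follows.

A nontrivial character with $\sum_l\nu_l(\bh)\le n-t$ has mean zero on a $(t,n,s)$-net. Hence the nonzero elements of the dual net satisfy $\sum_l\nu_l(\bh)\ge n-t+1$, an inequality which is trivially true for $n<t$. This gives (ii), where for sequences we take $n=\mu$. Next choose $\bk'\le\bk$ with $\sum k_l'=\min\{\sum k_l,\max\{n-t,0\}\}$. The dual net meets the subgroup $\{\nu(\bh)\le\bk'\}$ only in zero, so it has at most $b^{\bk}/b^{\bk'}\le\max\{1,Tb^{-n}b^{\bk}\}$ elements with $\nu(\bh)\le\bk$. This gives (iii), where for sequences $n\ge0$ is minimal with $b^{-n-1}\le r$.

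In the Halton case the Chinese remainder theorem shows that $\theta$ maps $\{\nu(\bh)\le\bk\}$ bijectively onto the fractions $j/b^{\bk}$ modulo $1$. This yields (ii) and (iii). Part (i) follows by summing a geometric progression and from the triangle inequality.
\end{proof}

It is convenient to regard $\rho$ as the size of $\bh$ in an extra coordinate. Put $b_0=2$ and $\nu_0(\bh)=\lceil\log_2(N\rho(\bh))\rceil$. From now on we consider only the group of those $\bh$ with $\rho(\bh)<\infty$. On this group
\begin{equation}\label{axioms}
\nu_l(\bh\pm\bh')\le\max\{\nu_l(\bh),\nu_l(\bh')\}+1\quad(0\le l\le s),\qquad
\prod_{l=0}^sb_l^{\nu_l(\bh)}\ge\frac NT\quad(\bh\ne\boldsymbol0).
\end{equation}

A \emph{term} is a pair $a=(\bk,\bh)$ with $\bk\in\NN^s$, $\bh\ne\boldsymbol0$ and $\nu(\bh)\le\bk$. We call $\bh(a)=\bh$ its \emph{frequency}. Its \emph{position} is $(k_0(a),\dots,k_s(a))=(\nu_0(\bh),k_1,\dots,k_s)$. Its \emph{level} is the integer $\sigma$ with
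\begin{equation}\label{level}
2^{\sigma-1}\le\frac TN\prod_{l=0}^sb_l^{k_l(a)}<2^\sigma .
\end{equation}
By \eqref{axioms} we have $\sigma\ge1$. Each level contains finitely many terms. By Lemma~\ref{rho}(iii) a position of level $\sigma$ carries $O(2^\sigma)$ terms, and their frequencies are distinct.

A family of functions $\psi_{l,k}:G_l\to\mathbb C$, $1\le l\le s$, $k\in\NN$, is \emph{adapted} if $|\psi_{l,k}|\le1$ and $\psi_{l,k}$ depends only on the first $k$ digits. Given such a family, numbers $|\alpha_a|\le1$ and a finite set $\cA$ of terms, we put
\begin{equation}\label{fA}
\varphi_{a,l}=\chi_{h_l(a)}\,\psi_{l,k_l(a)},\qquad f_{\cA}(\bx)=\sum_{a\in\cA}\alpha_a\prod_{l=1}^s\varphi_{a,l}(x_l).
\end{equation}

\begin{proposition}\label{expand}
Almost everywhere, $D$ is a sum of $b_1\cdots b_s$ series of the form $4T\sum_{\sigma\ge1}2^{-\sigma}f_\sigma$, where $f_\sigma$ is a function \eqref{fA} formed with all terms of level $\sigma$. If the scramblings are simple, then $\psi_{l,k}$ depends only on the $k$-th digit.
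\end{proposition}

\begin{proof}
We look at one coordinate and omit its index. Let $e_k(x,y)=1$ if $x$ and $y$ agree in the first $k-1$ digits and the $k$-th scrambled digit of $y$ is smaller than that of $x$. Otherwise let $e_k(x,y)=0$. If $\pi(x)$ is not a $b$-adic rational, then $\mathbf 1_{[0,\pi(x))}(\pi(y))=\sum_{k\ge1}e_k(x,y)$ for all $y$.

For a digit $v$ let $v^{(k)}$ be the string with $v$ in place $k$ and zeros elsewhere, and put $\psi^v_k(x)=e_k(x,x-v^{(k)})$. This function depends only on the first $k$ digits of $x$, and for a simple scrambling only on the $k$-th. Orthogonality of characters gives
\[
e_k(x,y)=\sum_{v=0}^{b-1}\psi_k^v(x)\,b^{-k}\sum_{\deg h\le k}\chi_h\big(x-y-v^{(k)}\big).
\]
We multiply these identities over the coordinates and sum over $\by=\by_0,\dots,\by_{N-1}$. The contribution of $\bh=\boldsymbol0$ is $N$ times the integral over $\by\in G$, which is $N\prod_l\pi_l(x_l)$. Therefore
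\[
D(\bx)=\sum_{\bv}\sum_{\bk\in\NN^s}\ \sum_{\bh\ne\boldsymbol0,\ \nu(\bh)\le\bk}\frac{\overline{S(\bh)}}{b^{\bk}}\prod_{l=1}^s\overline{\chi_{h_l}\big(v_l^{(k_l)}\big)}\,\chi_{h_l}(x_l)\,\psi_{l,k_l}^{v_l}(x_l).
\]
For fixed $\bv$ the series over $\bk$ converges absolutely almost everywhere, being the difference of two convergent series with nonnegative terms. Only finitely many values of $k_0$ occur. We may therefore split the sum according to $k_0$ and order it by levels, as soon as the split series also converge absolutely. To see that they do, note that by Lemma~\ref{rho}(i) and \eqref{level} a term of level $\sigma$ has
\[
\frac{|S(\bh)|}{b^{\bk}}\le\frac{2N}{2^{k_0}b^{\bk}}\le4T2^{-\sigma}.
\]
Hence the terms at one position have a sum of $L_2$ norm $O(T2^{-\sigma/2})$, and level $\sigma$ has at most $(\log_2N+\sigma+1)^{s+1}$ positions. The norms are thus summable, and the displayed bound gives $|\alpha_a|\le1$.
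\end{proof}

\section{Reduction to single coordinates}\label{reduction}

In Sections~\ref{reduction}--\ref{proofs} we fix an even integer $p\ge4$, an adapted family and a level $\sigma$. All terms have this level. We put
\[
B=2^\sigma,\qquad m=1+\log_2N,\qquad \delta=\frac1{3p}.
\]
Constants may depend on $p$, $s$ and the bases, and on nothing else. We write
\[
f\preceq g\quad\text{if}\quad f\le C\sigma^Cg\ \text{ for such a constant }C.
\]
In view of the factor $2^{-\sigma}$ in Proposition~\ref{expand}, powers of $\sigma$ are harmless provided that we save a power of $B$.

By \eqref{level} all entries of a position are at most $m+\sigma$. For nets $k_0=0$. So in every case a position has $d$ variable coordinates. Any $d-1$ of them determine the remaining one, and if these $d-1$ vary by at most $g\ge1$, then the remaining one varies by $O(g)$. Diameters of sets of positions refer to the maximum norm.

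The net property enters the proofs only through \eqref{axioms}, the bound $O(B)$ for the number of terms at a position, and the following consequence of \eqref{axioms}. It says that frequencies at nearby positions cannot cancel much in any coordinate unless they cancel completely.

\begin{lemma}\label{cancel}
There is a constant $K\ge1$ with the following property. Let $r\le2p$, let the positions of the terms $a_1,\dots,a_r$ form a set of diameter at most $g$, and suppose that $\bu=\pm\bh(a_1)\pm\dots\pm\bh(a_r)\ne\boldsymbol0$. Then
\[
\nu_l(\bu)>k_l(a_1)-K(g+\sigma)\qquad\text{for }0\le l\le s.
\]
In particular, every term satisfies
\begin{equation}\label{near}
k_l(a)-K\sigma<\nu_l(\bh(a))\le k_l(a)\qquad\text{for }0\le l\le s.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{axioms} we have $\nu_j(\bu)\le k_j(a_1)+g+2p$ for all $j$. We use this for $j\ne l$ in the second part of \eqref{axioms} and obtain from \eqref{level} that
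\[
\frac NT\le\prod_{j=0}^sb_j^{\nu_j(\bu)}<b_l^{\nu_l(\bu)-k_l(a_1)}\,(b_0\cdots b_s)^{g+2p}\,2^\sigma\,\frac NT .
\]
Taking logarithms proves the claim.
\end{proof}

We shall use Burkholder's inequality \cite{Burk}, combined with Minkowski's inequality, in the following form. If $2\le q<\infty$ and $d_0,d_1,\dots$ is a finite sequence of martingale differences, with arbitrary initial term, then
\begin{equation}\label{burk}
\Big\|\sum_jd_j\Big\|_q\lesssim_q\Big(\sum_j\|d_j\|_q^2\Big)^{1/2}.
\end{equation}

Let $w\ge2K\sigma$ and $1\le l\le s$. A set of terms is a \emph{$w$-block for coordinate $l$} if its positions have diameter at most $w/(2K)$ and all its terms satisfy $k_l(a)\ge w$. By Lemma~\ref{cancel}, for a sum $\bu$ of at most $2p$ signed frequencies from such a block,
\begin{equation}\label{faithful}
u_l=0\quad\text{implies}\quad\bu=\boldsymbol0 .
\end{equation}

\begin{lemma}\label{khin}
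Let $\cA$ be a $w$-block for coordinate $l$ whose terms occupy at most $M$ positions. Then
\[
\Big\|\sum_{a\in\cA}\chi_{h_l(a)}\Big\|_{2p}\preceq B^{1-1/(2p)}M^{1/2}.
\]
\end{lemma}

\begin{proof}
Expanding the $2p$-th power and using \eqref{faithful}, we see that the norm equals that of $F=\sum_{a\in\cA}\chi_{\bh(a)}$ on $G$. Write $F=\sum_{\nu}F_\nu$ according to the value of $\nu(\bh(a))$. A character of degree $k\ge1$ has conditional expectation zero given the first $k-1$ digits. So we can apply \eqref{burk} in one coordinate after the other and get $\|F\|_{2p}^2\lesssim\sum_\nu\|F_\nu\|_{2p}^2$.

By \eqref{near} the number of nonzero $F_\nu$ is $\preceq M$, and each of them involves $\preceq1$ positions. One position contributes a sum of $O(B)$ distinct characters. Such a sum has supremum $O(B)$ and $L_2$ norm $O(B^{1/2})$, hence $L_{2p}$ norm $O(B^{1-1/(2p)})$.
\end{proof}

For a set $\cA$ of terms and $1\le l\le s$ we define the kernel
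\[
X_l^{\cA}(x,y)=\sum_{a\in\cA}\varphi_{a,l}(x)\,\overline{\varphi_{a,l}(y)},\qquad x,y\in G_l.
\]
It is additive in $\cA$, and it involves neither the coefficients $\alpha_a$ nor the scramblings of the other coordinates.

\begin{proposition}\label{cs}
For every even integer $q\ge2$ we have
\[
\|f_{\cA}\|_q^2\le\|X_1^{\cA}\|_q\,\|X_2^{\cA}\|_q .
\]
If all $\psi_{1,k}$ are characters, then also $\|f_{\cA}\|_q\le\|X_1^{\cA}\|_q$.
\end{proposition}

\begin{proof}
For $\boldsymbol a=(a_1,\dots,a_q)\in\cA^q$ let
\[
c_l(\boldsymbol a)=\int_{G_l}\varphi_{a_1,l}\,\overline{\varphi_{a_2,l}}\cdots\varphi_{a_{q-1},l}\,\overline{\varphi_{a_q,l}} .
\]
Then $|c_l(\boldsymbol a)|\le1$. Expanding the $q$-th powers, we find
\[
\|f_{\cA}\|_q^q\le\sum_{\boldsymbol a}|c_1(\boldsymbol a)|\,|c_2(\boldsymbol a)|,\qquad\|X_l^{\cA}\|_q^q=\sum_{\boldsymbol a}|c_l(\boldsymbol a)|^2 .
\]
The first claim follows from the Cauchy--Schwarz inequality. If the $\psi_{1,k}$ are characters, then $c_1(\boldsymbol a)\in\{0,1\}$, so that $|c_1c_2|\le|c_1|^2$.
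\end{proof}

\section{The kernel of a block}\label{kernel}

This section is devoted to the following estimate.

\begin{proposition}\label{main}
Let $d\ge3$ and let $\cA$ be a $w$-block for coordinate $l$. Then
\[
\|X_l^{\cA}\|_p\preceq B^{1-\delta}\,w^{(d-1)/2}.
\]
\end{proposition}

We may take $l=1$, and we write $\psi_\kappa=\psi_{1,\kappa}$ and $\chi_a=\chi_{h_1(a)}$. Then $X=X_1^{\cA}$ is the sum of the functions
\[
X_\kappa(x,y)=\psi_\kappa(x)\,\overline{\psi_\kappa(y)}\sum_{a\in\cA,\ k_1(a)=\kappa}\chi_a(x-y),
\]
where $\kappa\ge w$ runs through an interval of length at most $w$. Let $\EE_j$ denote the conditional expectation given the first $j$ digits of each variable. We have $\EE_\kappa X_\kappa=X_\kappa$. The terms with $k_1(a)=\kappa$ occupy $O(w^{d-2})$ positions, so Lemma~\ref{khin} gives
\begin{equation}\label{row}
\|X_\kappa\|_p\preceq B^{1-\delta}w^{(d-2)/2}.
\end{equation}
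If the $X_\kappa$ were martingale differences, \eqref{burk} would finish the proof. The factors $\psi_\kappa$ destroy this property. We measure the defect at distance $g$ by
\[
Z_{g,j}=\sum_{j+g\le\kappa<j+2g}\EE_jX_\kappa ,
\]
where $g\le w/2$ is a power of two and $j\ge0$ is a multiple of $g$.

\begin{lemma}\label{gordin}
With $g$ running through the powers of two in $[1,w/2]$, we have
\[
\|X\|_p\preceq B^{1-\delta}w^{(d-1)/2}+\sum_g\Big(\frac wg\Big)^{1/2}\max_j\|Z_{g,j}\|_p .
\]
\end{lemma}

\begin{proof}
Let $g^*$ be the largest value of $g$ and put $j(g,\kappa)=g(\lfloor\kappa/g\rfloor-1)\ge0$. Then
\[
X=\sum_\kappa(X_\kappa-\EE_{\kappa-1}X_\kappa)+\sum_{g<g^*}\sum_\kappa\big(\EE_{j(g,\kappa)}-\EE_{j(2g,\kappa)}\big)X_\kappa+\sum_\kappa\EE_{j(g^*,\kappa)}X_\kappa .
\]
The first sum is bounded by \eqref{burk} and \eqref{row}. The last one consists of $O(1)$ functions $Z_{g^*,j}$.

Now fix $g<g^*$. For $j+g\le\kappa<j+2g$ we have $j(g,\kappa)=j$, and $j(2g,\kappa)$ is a number $j'\in\{j-g,j-2g\}$ which depends only on $j$. Thus the inner sum equals $\sum_j(Z_{g,j}-\EE_{j'}Z_{g,j})$, with $O(w/g)$ nonzero summands. Those with $j/g$ even form a sequence of martingale differences, and so do those with $j/g$ odd. It remains to apply \eqref{burk} to both.
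\end{proof}

We now fix $g$ and $j$, and $\kappa,\kappa'$ range over $[j+g,j+2g)$. Call two elements of the dual group of $G_1$ equivalent if their difference has degree at most $j$, and choose a representative $\tau$ of each class. Let $\cA_{\kappa,\tau}$ be the set of all $a\in\cA$ such that $k_1(a)=\kappa$ and $h_1(a)$ is equivalent to $\tau$. For these terms $\omega_a=\chi_a\overline{\chi_\tau}$ depends only on the first $j$ digits, and therefore
\begin{equation}\label{cond}
\EE_j\varphi_{a,1}=\omega_aA_{\kappa,\tau},\qquad\text{where }A_{\kappa,\tau}=\EE_j(\chi_\tau\psi_\kappa).
\end{equation}
Conditionally on the first $j$ digits, inequivalent characters are orthonormal. Bessel's inequality thus yields
\begin{equation}\label{bessel}
\sum_\tau|A_{\kappa,\tau}(x)|^2\le1\qquad\text{for all }x\in G_1.
\end{equation}
So $\psi_\kappa$ can correlate strongly with only a few classes. The next lemma shows that each class is thinly spread.

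\begin{lemma}\label{thin}
In any set of positions of diameter at most $g$, the terms of $\cA_{\kappa,\tau}$ occupy $\preceq1$ positions. In total they occupy $\preceq(w/g)^{d-2}$ positions.
\end{lemma}

\begin{proof}
The first claim is trivial if $g<2K\sigma$. Otherwise we cover the set by $O(1)$ sets of diameter $g/(2K)$. Let $a,a'\in\cA_{\kappa,\tau}$ have their positions in one of them. Then
\[
\nu_1\big(\bh(a)-\bh(a')\big)\le j\le\kappa-g\le\kappa-K\Big(\frac g{2K}+\sigma\Big),
\]
and Lemma~\ref{cancel} forces $\bh(a)=\bh(a')$. By \eqref{near}, one frequency occurs at $\preceq1$ positions. This proves the first claim. The positions of the block with $k_1=\kappa$ can be covered by $O((w/g)^{d-2})$ sets of diameter $g$, which gives the second.
\end{proof}

\begin{lemma}\label{high}
We have $\|Z_{g,j}\|_{2p}\preceq B^{1-1/(2p)}\,g\,(w/g)^{(d-2)/2}$.
\end{lemma}

\begin{proof}
Put $F_{\kappa,\tau}=\sum_{a\in\cA_{\kappa,\tau}}\omega_a$. By \eqref{cond},
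\[
\EE_jX_\kappa(x,y)=\sum_\tau A_{\kappa,\tau}(x)\,\overline{A_{\kappa,\tau}(y)}\,F_{\kappa,\tau}(x-y).
\]
The Cauchy--Schwarz inequality and \eqref{bessel} at the point $y$ give
\[
|\EE_jX_\kappa(x,y)|^2\le\sum_\tau|A_{\kappa,\tau}(x)|^2\,|F_{\kappa,\tau}(x-y)|^2 .
\]
For fixed $x$ we take the $L_p$ norm in $y$ and use \eqref{bessel} at $x$. This shows that $\|\EE_jX_\kappa\|_{2p}\le\max_\tau\|F_{\kappa,\tau}\|_{2p}$. Since $|F_{\kappa,\tau}|=|\sum_{a\in\cA_{\kappa,\tau}}\chi_a|$, Lemmas~\ref{khin} and~\ref{thin} show that this maximum is $\preceq B^{1-1/(2p)}(w/g)^{(d-2)/2}$. There are $g$ values of $\kappa$.
\end{proof}

For $d=3$ this bound would lose a factor $\log w$ in Lemma~\ref{gordin}. We remove it with a sharper estimate in $L_2$.

\begin{lemma}\label{low}
If $d=3$, then $\|Z_{g,j}\|_2\preceq B\,(g+w^{1/2})$.
\end{lemma}

\begin{proof}
By \eqref{cond} we have
\[
\|Z_{g,j}\|_2^2=\sum_{\kappa,\kappa'}\sum_{\tau,\tau'}\ \sum_{a\in\cA_{\kappa,\tau}}\sum_{a'\in\cA_{\kappa',\tau'}}\Big|\int_{G_1}\omega_a\overline{\omega_{a'}}\,A_{\kappa,\tau}\overline{A_{\kappa',\tau'}}\Big|^2 .
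\]
Fix $\kappa,\kappa',\tau,\tau'$. The character $\omega_a\overline{\omega_{a'}}$ determines the first component of $\bu=\bh(a)-\bh(a')$, and by \eqref{faithful} it therefore determines $\bu$. By Parseval's identity the sum over $a,a'$ is at most $\|A_{\kappa,\tau}A_{\kappa',\tau'}\|_2^2$ times the largest number of pairs $(a,a')$ with a common difference $\bu$. Moreover, $\sum_{\tau,\tau'}\|A_{\kappa,\tau}A_{\kappa',\tau'}\|_2^2\le1$ by \eqref{bessel}. It remains to count pairs.

By \eqref{near} the value $\bu=\boldsymbol0$ occurs only if $|\kappa-\kappa'|<K\sigma$, and then for $\preceq Bw/g$ pairs, by Lemma~\ref{thin} and \eqref{near}.

We claim that each $\bu\ne\boldsymbol0$ occurs for $\preceq B^2$ pairs. Let $l$ and $l'$ be the two variable coordinates other than $1$. For all terms with $j+g\le k_1<j+2g$, the number $k_l\log b_l+k_{l'}\log b_{l'}$ has the same value up to $O(g)$. So either of $k_l$ and $k_{l'}$ determines the position up to $O(g)$. Suppose, say, that $k_l(a)\ge k_l(a')$, and let $K'$ be a sufficiently large constant.

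If $k_l(a)-k_l(a')>K'(g+\sigma)$, then \eqref{near} gives both $\nu_l(\bh(a))\ge\nu_l(\bh(a'))+2$ and $\nu_{l'}(\bh(a'))\ge\nu_{l'}(\bh(a))+2$. By the first part of \eqref{axioms}, $\nu_l(\bu)$ and $\nu_{l'}(\bu)$ then differ by at most $1$ from $\nu_l(\bh(a))$ and $\nu_{l'}(\bh(a'))$, respectively. Hence
\begin{equation}\label{locate}
k_l(a)=\nu_l(\bu)+O(g+\sigma),\qquad k_{l'}(a')=\nu_{l'}(\bu)+O(g+\sigma).
\end{equation}
If $k_l(a)-k_l(a')\le K'(g+\sigma)$, then the two positions differ by $O(g+\sigma)$, and \eqref{locate} follows from Lemma~\ref{cancel} and \eqref{axioms}. In both cases $\bu$ confines the two positions to $\preceq1$ sets of diameter $g$. Lemma~\ref{thin} now proves the claim.

There are $g^2$ pairs $(\kappa,\kappa')$, and $\preceq g$ of them satisfy $|\kappa-\kappa'|<K\sigma$. Altogether $\|Z_{g,j}\|_2^2\preceq B^2g^2+Bw$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
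By Lemma~\ref{high} the sum in Lemma~\ref{gordin} is
\begin{equation}\label{gsum}
\preceq B^{1-\delta}\,w^{(d-1)/2}\sum_gg^{(3-d)/2}.
\end{equation}
As $g$ runs through powers of two, this settles the case $d\ge4$.

Let $d=3$. By H\"older's inequality, $\|Z\|_p\le\|Z\|_2^{1/(p-1)}\|Z\|_{2p}^{(p-2)/(p-1)}$, and $(p-2)/(p-1)\ge2/3$. Lemmas~\ref{high} and~\ref{low} therefore give
\[
\Big(\frac wg\Big)^{1/2}\|Z_{g,j}\|_p\preceq B^{1-\delta}\,w\,\Big(\Big(\frac gw\Big)^{1/2}+g^{-1/2}\Big)^{1/(p-1)}.
\]
The last factor has a bounded sum over the powers of two in $[1,w/2]$.
\end{proof}

\section{The $L_p$ discrepancy of nets and sequences}\label{proofs}

We can now prove Theorems~\ref{nets}--\ref{halton}. Let $V=m\sqrt{\log m}$ in the exceptional case of Theorem~\ref{seqs}, and $V=m^{(d-1)/2}$ otherwise. We shall show that
\begin{equation}\label{goal}
\|f_\sigma\|_{p/2}\preceq B^{1-\delta/2}\,V .
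\end{equation}
Then Proposition~\ref{expand} gives $\|D\|_{p/2}\lesssim TV\sum_\sigma\sigma^C2^{-\delta\sigma/2}\lesssim TV$. Since the even integer $p$ can be arbitrarily large, the three theorems follow.

Let $w_0$ be the least power of two with $w_0\ge2K\sigma$. The terms for which the second largest of $k_1,\dots,k_s$ is below $w_0$ occupy $\preceq m$ positions. At one position the factors $\psi_{l,k_l}$ are common to all terms and the $O(B)$ frequencies are distinct. So one position contributes $O(B^{1-1/p})$ to $\|f_\sigma\|_p$. Since $m\lesssim V$, these terms comply with \eqref{goal}.

We sort the remaining terms according to the indices of the largest and the second largest of $k_1,\dots,k_s$, with ties broken in any fixed way. After renumbering the coordinates it suffices to prove \eqref{goal} for $f_{\cA}$, where $\cA$ is a set of terms with
\[
k_1\ge k_2\ge w_0,\qquad k_2\ge k_l\ \text{ for }3\le l\le s .
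\]
In the following $w$ runs through the powers of two in $[w_0,m+\sigma]$, and
\[
\cA^w=\{a\in\cA:w\le k_1(a)<2w\},\qquad\cA_w=\{a\in\cA:w\le k_2(a)<2w\}.
\]

\paragraph{Case 1: nets.}
On $\cA_w$ the coordinates $k_2,\dots,k_d$ are below $2w$, so the positions have diameter $O(w)$. Hence $\cA_w$ splits into $O(1)$ sets which are $w$-blocks for both coordinates $1$ and $2$. Proposition~\ref{main} yields
\[
\|X_l^{\cA}\|_p\preceq B^{1-\delta}\sum_ww^{(d-1)/2}\preceq B^{1-\delta}m^{(d-1)/2}\qquad(l=1,2),
\]
and Proposition~\ref{cs} gives \eqref{goal}. This proves Theorem~\ref{nets}.

\paragraph{Case 2: sequences with arbitrary scramblings.}
Now $d-1=s$. The positions of $\cA^w$ have diameter $O(w)$, so $\cA^w$ splits into $O(1)$ sets which are $w$-blocks for coordinate $1$. Therefore
\begin{equation}\label{first}
\|X_1^{\cA}\|_p\preceq B^{1-\delta}m^{s/2}.
\end{equation}
By cutting the range of $k_1$ into intervals of length $w$, we split $\cA_w$ into $\preceq m/w$ sets which are $w$-blocks for both coordinates $1$ and $2$. Thus
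\begin{equation}\label{second}
\|X_l^{\cA_w}\|_p\preceq B^{1-\delta}\,m\,w^{s/2-1}\qquad(l=1,2).
\end{equation}
Summation over $w$ gives $\|X_2^{\cA}\|_p\preceq B^{1-\delta}m^{s/2}$ for $s\ge3$, and $\|X_2^{\cA}\|_p\preceq B^{1-\delta}m\log m$ for $s=2$. Together with \eqref{first} and Proposition~\ref{cs}, this proves Theorems~\ref{seqs} and~\ref{halton} for $s\ge3$, and also the last assertion of Theorem~\ref{seqs}.

\paragraph{Case 3: digital sequences with simple scramblings.}
Here $\psi_{1,k}$ is a function of the $k$-th digit alone. It is therefore a linear combination of $b$ characters of $R^{\NN}$ which depend only on this digit, with coefficients of modulus at most $1$. We absorb the coefficients into the $\alpha_a$. Then $f_{\cA}$ becomes a sum of $b$ functions of the form \eqref{fA} in which all $\psi_{1,k}$ are characters. The bound \eqref{first} holds for every adapted family, so the second part of Proposition~\ref{cs} gives \eqref{goal}. This completes the proof of Theorem~\ref{seqs}.

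\paragraph{Case 4: Halton sequences with $s=2$.}
By \eqref{second} and Proposition~\ref{cs},
\begin{equation}\label{strip}
\|f_{\cA_w}\|_p\preceq B^{1-\delta}m .
\end{equation}
To make this summable in $w$ we improve it in $L_2$.

Let $a$ be a term with $k_2(a)=\kappa$. Then $\theta(\bh(a))=j/(b_1^{k_1}b_2^\kappa)$ with $0<|j|<B$, by \eqref{level}, and $a$ is determined by $k_1$ and $j$. Further $h_2(a)=c/b_2^\kappa$, where $cb_1^{k_1}\equiv j\pmod{b_2^\kappa}$. Suppose that $c$ is prescribed modulo $b_2^e$ for some $0\le e\le\kappa$. If $k_1$ and $k_1+r$, with $r\ge1$, both occur with the same $j$, then $b_2^e$ divides $j(b_1^r-1)$.

Fix a prime divisor of $b_2$. By the standard lemma on lifting the exponent, its exponent in $b_1^r-1$ exceeds its exponent in $r$ by at most a constant. It follows that $r\gtrsim2^e/B$. Hence there are $\preceq B^2(1+m2^{-e})$ terms with $k_2=\kappa$ and a prescribed residue of $c$ modulo $b_2^e$.

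Now let $k_2(a)=\kappa\ge\kappa'=k_2(a')\ge w$. The difference $h_2(a)-h_2(a')$ determines the numerator of $h_2(a)$ modulo $b_2^{\kappa-\kappa'}$, and together with $a$ it determines $h_2(a')$. So for given $\kappa,\kappa'$ each difference arises from
\[
\preceq B^4\big(1+m2^{-(\kappa-\kappa')}\big)\big(1+m2^{-w}\big)
\]
pairs. The inner product $\langle\varphi_{a,2},\varphi_{a',2}\rangle$ is the Fourier coefficient of $\psi_{2,\kappa}\overline{\psi_{2,\kappa'}}$ at $h_2(a')-h_2(a)$. Parseval's identity and summation over $\kappa,\kappa'\in[w,2w)$ give
\[
\|X_2^{\cA_w}\|_2^2=\sum_{a,a'\in\cA_w}|\langle\varphi_{a,2},\varphi_{a',2}\rangle|^2\preceq B^4m^2\varepsilon_w,\qquad\varepsilon_w=\frac wm+w2^{-w}.
\]
By \eqref{second} for $l=1$ and Proposition~\ref{cs} with $q=2$, we obtain $\|f_{\cA_w}\|_2\preceq B^{3/2}m\,\varepsilon_w^{1/4}$.

Put $\vartheta=\delta/2$. Since $\vartheta/2+(1-\vartheta)/p\le2/p$, H\"older's inequality and \eqref{strip} yield
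\[
\|f_{\cA_w}\|_{p/2}\le\|f_{\cA_w}\|_2^{\vartheta}\,\|f_{\cA_w}\|_p^{1-\vartheta}\preceq B^{1-\delta/2}\,m\,\varepsilon_w^{\vartheta/4}.
\]
As $\sum_w\varepsilon_w^{\vartheta/4}\preceq1$, we arrive at \eqref{goal}. This completes the proof of Theorem~\ref{halton}.\qed

\section{Why does the plane behave differently?}\label{why}

The role of the dimension can be read off from \eqref{gsum}. The summand with $g=1$ has Roth's order $w^{(d-1)/2}$. The summand with $g$ close to $w$ accounts for the coarse part of the kernel, such as its mean value, and it has order $w$ in every dimension. The reason is that each of the $O(w)$ functions $\psi_\kappa$ has only one unit of $L_2$ mass to spend on correlation with frequencies of the dual net. For $d=2$ this contribution exceeds Roth's order. This agrees with \cite{Kr}, where the failure of planar nets is traced to the coarsest Haar coefficients. For $d=3$ the two contributions have the same order, and for $d\ge4$ the coarse one is smaller.

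A two-dimensional sequence corresponds to $d=3$, but its coordinate $k_0$ is not integrated over. We now show that a scrambling can exploit this.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $i=\sum_ji_j2^j$. In the Sobol' sequence $y_{i,1}=(i_0,i_1,\dots)$, and the $k$-th digit of $y_{i,2}$ is the coefficient of $\zeta^{k-1}$ in $\sum_ji_j(1+\zeta)^j\in\mathbb F_2[\zeta]$.

We replace this digit by the coefficient of $\zeta^{k-1}$ in the power series $\sum_ji_j(1+\zeta)^{j-k}$. This adds a function of the earlier digits, so it defines a scrambling $\pi_2$. The second coordinate then satisfies
\[
\frac12-z_{i,2}=\sum_{k\ge1}2^{-k-1}r_k(i),\qquad r_k(i)=(-1)^{\sum_jc_k(j)i_j},\quad c_k(j)=\binom{j-k}{k-1}\bmod2 .
\]
We need three properties.
\begin{itemize}
\item[(a)] If $w\ge k$ is a power of two, then $c_k$ has period $w$, because $(1+\zeta)^w=1+\zeta^w$.
\item[(b)] $c_k(k-1)=c_k(2k-1)=1$, and $c_k(j)=0$ for $k\le j\le2k-2$.
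\item[(c)] For $u$ uniformly distributed in $\{0,\dots,2^\kappa-1\}$, the signs $r_1(u),\dots,r_\kappa(u)$ are independent and symmetric. Indeed, $u$ is mapped bijectively to the first $\kappa$ scrambled digits of $y_{u,2}$.
\end{itemize}
To choose the scrambling $\pi_1$ means to choose, for each $\kappa\ge1$, a function $e_\kappa:\ZZ/2^\kappa\ZZ\to\{\pm1\}$ which is \emph{odd}, in the sense that it changes sign when the digit $i_{\kappa-1}$ is flipped. Then $\frac12-z_{i,1}=\sum_\kappa2^{-\kappa-1}e_\kappa(i)$.

Let $n$ be a large power of $4$ and $N=(2^n-1)/3$, whose binary digits alternate. In both coordinates the $k$-th scrambled digit is balanced on each block $j2^k\le i<(j+1)2^k$. Hence $\sum_{i<N}(\frac12-z_{i,l})=O(n)$, and
\begin{equation}\label{mean}
N\int_{[0,1]^2}\Delta(\bx,\cS_N)\rd\bx=\sum_{i<N}\Big((1-z_{i,1})(1-z_{i,2})-\frac14\Big)=\sum_{\kappa\ge1}I_\kappa+O(n),
\end{equation}
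where
\[
I_\kappa=2^{-\kappa-1}\sum_{u=0}^{2^\kappa-1}e_\kappa(u)\Phi_\kappa(u),\qquad\Phi_\kappa(u)=\sum_{\substack{i<N\\ i\equiv u\ (\mathrm{mod}\ 2^\kappa)}}\Big(\frac12-z_{i,2}\Big).
\]

Let $n/2<\kappa\le3n/4$ and $M=\lfloor N/2^\kappa\rfloor\le2^\kappa$. Apart from at most one index, the $i$ in the last sum are the numbers $u+2^\kappa i'$ with $0\le i'<M$. Consequently
\[
\Phi_\kappa(u)=\sum_{k\le\kappa}\gamma_kr_k(u)+O(1),\qquad\gamma_k=2^{-k-1}\sum_{i'<M}r_k(2^\kappa i').
\]
Let $e_\kappa^*$ be the sign of the odd part of $\Phi_\kappa$, extended to an odd function where this part vanishes. The function $r_k$ is odd on $\{0,\dots,2^\kappa-1\}$ if $c_k(\kappa-1)=1$, and it is invariant under the flip otherwise. For $e_\kappa=e_\kappa^*$ we have $I_\kappa\ge0$, and by (c) and Khintchine's inequality
\begin{equation}\label{khinlow}
I_\kappa\ge c\Big(\sum_{k\le\kappa,\ c_k(\kappa-1)=1}\gamma_k^2\Big)^{1/2}-O(1)
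\end{equation}
with an absolute constant $c>0$.

Suppose that $w\in[2,n/8]$ is a power of two and that the binary digit of $\kappa-1$ with weight $w/2$ equals $1$. Then there is $k\in(w/2,w]$ with $k\equiv\kappa\pmod w$. By (a) and (b) we have $c_k(\kappa-1)=1$. Also by (a) and (b), the function $i'\mapsto r_k(2^\kappa i')$ takes opposite constant values on the two halves of each block $j2^k\le i'<(j+1)2^k$. So $|\gamma_k|=\frac12\operatorname{dist}(M/2^k,\ZZ)$. This is at least $1/8$, since the digits of $M$ with weights $2^{k-1}$ and $2^{k-2}$ differ.

For at least half of the $n/4$ values of $\kappa$, at least half of the lowest $\log_2(n/8)$ digits of $\kappa-1$ equal $1$. Thus \eqref{khinlow} shows that, with $e_\kappa=e_\kappa^*$,
\[
\sum_{n/2<\kappa\le3n/4}I_\kappa\gtrsim n\sqrt{\log n}.
\]

Finally, fix $e_\kappa$ arbitrarily for all $\kappa$ outside the ranges $(n/2,3n/4]$, and go through the large powers $n$ of $4$ in increasing order. At stage $n$ we put either $e_\kappa=e_\kappa^*$ on the whole range or $e_\kappa=-e_\kappa^*$ on the whole range. One of these choices gives $|\sum_{\kappa\le n}I_\kappa|\gtrsim n\sqrt{\log n}$. Later stages affect only indices $\kappa>n$, and $\sum_{\kappa>n}|I_\kappa|\le1$ in any case. The theorem now follows from \eqref{mean}.
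\end{proof}

\section{Outlook}\label{outlook}

Our proof uses the group structure of the underlying net in an essential way, since it makes every term of the expansion a product over the coordinates. We do not know whether Theorem~\ref{nets} holds for all $(t,n,d)$-nets with $d\ge3$ and fixed $t$, including those which are not scrambled digital nets. We regard this as the main question left open.

We have made no effort to control the constants. It would be interesting to find their growth in $p$, which would give bounds in exponential Orlicz spaces. One may also ask how far the best and the worst scrambling of a given net can be apart in the leading constant. In dimension three the coarse part of the discrepancy function can have the same order as the main term, so exact formulas in the spirit of \cite{Kr} should be particularly informative there.

\end{document}
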